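\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lmin}{l_{\rm min}}
\begin{document}

\title{The thickness of lamellar polymer crystals grown by a cooperative mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse a three-dimensional lattice model of polymer crystallization in which each new layer locks in the thermal fluctuations of the layer beneath it. This mechanism has been proposed for small supercoolings, where growth on static layers comes to a halt. We prove that, for a growth face of any width, the crystal keeps growing and converges to a unique steady state. For a wide face its thickness exceeds the minimum stable thickness by an amount that remains bounded up to the melting point. The thickness previously conjectured for this mechanism is shown to be too small.
\end{abstract}

\maketitle

A flexible polymer usually crystallizes as a thin plate, built from straight stems that are joined by folds at the two large surfaces \cite{Keller}. Although a thicker plate would be more stable, the observed thickness lies only a little above $\lmin$, the thickness below which the plate would melt. Near the melting temperature $T_m$ it follows the law $C_1/\Delta T+C_2$, where $\Delta T$ is the supercooling \cite{Barham}. A kinetic theory must therefore explain why the excess over $\lmin$ stays small while $\lmin$ itself diverges.

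The two classical explanations balance the driving force against a barrier that rises with the thickness. For Lauritzen and Hoffman this is the barrier to nucleating a new layer \cite{LH}. For Sadler and Gilmer it comes from the rounding of the crystal edge \cite{SG}.

A third explanation was given by Doye and Frenkel \cite{DF1,DF2}, building on the early work of Refs.~\cite{FT,LP}. In their simulations of a lattice polymer, the map that takes the thickness of one layer to that of the next has an attracting fixed point just above $\lmin$. They later found similar behaviour numerically in the Sadler--Gilmer model \cite{DF3}. Other kinetic accounts have since been proposed \cite{later}.

However, in the lattice polymer model the fixed point disappears at small supercoolings. Each layer is then thinner than the last, and growth stops. The older theories of Refs.~\cite{FT,LP} meet the same difficulty, as is discussed in Ref.~\cite{DF2}. Doye and Frenkel suggested that growth would resume if the outer layer could fluctuate and a new layer could lock in the favourable fluctuations. They expected the resulting thickness to be the smallest on which a new layer can grow. To our knowledge neither suggestion has been established.

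Here we keep their interactions and add this cooperative mechanism, in the limit in which the outer layer equilibrates between nucleation events. The steady state then has a symmetry under reversal of the growth direction. This allows us to bound the thickness rigorously, with rough fold surfaces and with any number of stems in a layer.

We measure energies in units of $kT$. The polymer lies on a simple cubic lattice. A contact between non-bonded units has energy $-\epsilon$, and a tight fold costs $\sigma_0$. A unit that leaves the coil and makes two contacts lowers the free energy by $f$, which is proportional to $\Delta T$ near $T_m$. For the adsorbed coil of Refs.~\cite{DF1,DF2}, with kink energy $\epsilon_g$, one has $\sigma_0=2\epsilon_g+\epsilon$ and $f=\epsilon-\ln(1+2e^{-\epsilon_g})$. We take $0<f<\epsilon$.

The growth face is periodic, and a complete layer $v$ contains $W=2n$ stems. It is specified by the integer heights $t_1,\dots,t_n$ of its upper folds and depths $b_1,\dots,b_n$ of its lower folds. Stem $2j-1$ occupies the sites $-b_{j-1}<z\le t_j$, and stem $2j$ the sites $-b_j<z\le t_j$, with indices taken modulo $n$. Every stem must be non-empty and must touch the corresponding stem of the previous layer. We regard $v$ as a set of $|v|$ sites, and call $l(v)=|v|/W$ its thickness. Layers that differ by a translation along the stems have the same \emph{shape}, and $\sum'$ denotes a sum over shapes.

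Let $J(h)=\sum_j|h_j-h_{j+1}|$ and $J(v)=J(t)+J(b)$. By counting contacts, the free energy of adding a layer $u$ to $v$ and that of an isolated layer are
\begin{align}
\Delta F(v,u)&=W\sigma_0-f|u|+\tfrac{\epsilon}{2}J(u)+\epsilon|u\setminus v|,\label{dF}\\
G(v)&=W\sigma_0+(\epsilon-f)|v|+\tfrac{\epsilon}{2}J(v).\label{G}
\end{align}
We put $\Delta F=\infty$ if the touching condition fails.

The crystal consists of a permanent seed layer, a stack of locked layers, and one mobile outer layer. The mobile layer is a run of adjacent stems, which may be anything from a one-unit nucleus to a complete layer, and it is in internal equilibrium. Its partition function on a surface $v$ is $Q(v)$. A configuration with $k$ overhanging units has weight at most $e^{f|v|-(\epsilon-f)k}$, and the number of such configurations is polynomial in $|v|+k$. Hence $Q(v)$ is at most $e^{f|v|}$ times a polynomial in $|v|$.

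While the mobile layer is complete, a nucleus forms at a specified site on it at rate $\gamma$. This locks the layer, and the nucleus becomes the new mobile layer. A nucleus dissolves at the rate required by detailed balance, which unlocks the layer beneath it. If the top locked layer is $v$, the rates are therefore
\begin{equation}
k(\text{lock }u)=\gamma\,\frac{e^{-\Delta F(v,u)}}{Q(v)},\qquad
k(\text{unlock }v)=\frac{\gamma}{Q(v)}.\label{rates}
\end{equation}
Any number of layers can melt back in succession. We call a layer \emph{permanent} if it is locked and never unlocked again.

The value of $\lmin$ must include the entropy of the fold surfaces. The transfer matrix of one free fold surface, with profiles $h\in\mathbb Z^n$, is
\begin{equation}
K(h,h')=\exp\Big\{-\tfrac{\epsilon}{4}[J(h)+J(h')]-\epsilon\sum_j|h_j-h'_j|\Big\}.
\end{equation}
Let $\Lambda(B)$ be the norm of $K$ restricted to a set $B$ of profiles, and let $\Lambda=\Lambda(\mathbb Z^n)$. The entry $K(0,0)$ and the row sums show that $1\le\Lambda\le\coth^n(\epsilon/2)$. A lamella of thickness $l$ with free fold surfaces has free energy $\sigma-fl$ per stem, where
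\begin{equation}
\sigma=\sigma_0-n^{-1}\ln\Lambda,\qquad\text{and so}\qquad \lmin=\sigma/f.
\end{equation}
We assume that $\sigma_0\ge1+\ln\coth(\epsilon/2)$, so that $\lmin\ge1/f$. This holds at all $T<T_m$ for the stiffness $\epsilon_g=8\epsilon$ used in Ref.~\cite{DF1}.

To state our results we define
\begin{equation}
m=1+(fW^2)^{-1/3}.
\end{equation}
The letter $C$ denotes constants that are independent of $f$, $W$ and $\sigma_0$. They stay bounded provided that $\epsilon$ stays in a compact subset of $(0,\infty)$ and $\epsilon-2f$ stays away from zero. The following statements hold for every even $W$ and every seed.

(i) If $f<\epsilon/2$, the crystal grows without limit with probability one, and the mean time per layer is finite. The distribution of the shape of the $N$th permanent layer converges to a limit $\mu$ that does not depend on the seed. The average thickness of the first $N$ permanent layers converges almost surely to the mean $\langle l\rangle$ of $l$ under $\mu$.

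(ii) In this steady state, for all $s\ge0$,
\begin{equation}
\lmin<\langle l\rangle\le\lmin+Cm,\qquad
\mu\{l\ge\lmin+Cm+s\}\le e^{-(\epsilon-2f)Ws}.\label{main}
\end{equation}
In particular, the excess thickness is bounded by a constant whenever $W\ge f^{-1/2}$.

(iii) Let $l_1$ be the smallest thickness of a flat surface $v$ on which a new layer is stable, meaning that $R(v)=\sum_ue^{-\Delta F(v,u)}\ge1$. For a wide face this is the thickness conjectured in Ref.~\cite{DF1}. For every $\delta>0$ and all sufficiently small $f$,
\begin{equation}
l_1\le\lmin-\frac{\ln[1+{\rm sech}(\epsilon/2)]-\delta}{f}.\label{gap}
\end{equation}

(iv) If $\epsilon/2\le f<\epsilon$, there is no steady state, and the thickness tends to infinity in probability.

For $\epsilon_g=8\epsilon$ the condition $f<\epsilon/2$ corresponds to $kT$ above about $3.23$ contact energies. The fixed point in Ref.~\cite{DF1} was lost above $3.2$. Thus (i) and (ii) cover essentially the whole range that was left open.

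We begin the proof by finding the law of the permanent layers. Let $y(v)$ be the probability that a layer $v$, having just been locked, is never unlocked. By Eq.~(\ref{rates}), the next event locks $u$ with probability $e^{-\Delta F(v,u)}/[1+R(v)]$. After this, either $u$ is permanent or the crystal returns to $v$. Hence $(1+R)y(v)=\sum_ue^{-\Delta F}[y(u)+(1-y(u))y(v)]$, that is,
\begin{equation}
y(v)=\frac{x(v)}{1+x(v)},\qquad x(v)=\sum_ue^{-\Delta F(v,u)}y(u).\label{xy}
\end{equation}
Recursions of this kind are familiar for copolymer growth \cite{copol} and for random walks on trees \cite{Lyons}.

Iterating Eq.~(\ref{xy}) $N$ times from the constant function 1 gives the probability of gaining $N$ further layers before $v$ is unlocked. The limit of these probabilities is at most $y$, and the iteration is monotone. We therefore have a comparison principle: if $0\le\tilde y\le1$ and $\tilde y\le\tilde x/(1+\tilde x)$, where $\tilde x$ is formed from $\tilde y$ as in Eq.~(\ref{xy}), then $\tilde y\le y$.

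We show below that $y>0$ everywhere. Each visit to a stack ending in $v$ is then followed by the permanent addition of $u$ with probability $e^{-\Delta F(v,u)}y(u)/[1+R(v)]$. (For the seed the 1 in the denominator is absent.) So every stack is visited finitely often, the crystal grows for ever, and the permanent layers form a Markov chain with transition probabilities
\begin{equation}
p(v,u)=e^{-\Delta F(v,u)}\,y(u)/x(v).
\end{equation}
This chain is aperiodic, since $p(v,v)>0$. It is irreducible, since any two layers are contained in a common flat layer that touches both.

The key observation is that
\begin{equation}
G(v)+\Delta F(v,u)=2W\sigma_0-f(|u|+|v|)+\tfrac{\epsilon}{2}[J(u)+J(v)]+\epsilon|u\cup v|
\end{equation}
is the free energy of an isolated pair of layers, and does not depend on which was laid first. Consequently, if we put
\begin{equation}
\mu(v)=Z^{-1}x(v)y(v)e^{-G(v)},\qquad Z={\sum_v}'\,x(v)y(v)e^{-G(v)},\label{mu}
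\end{equation}
then $\mu(v)p(v,u)=Z^{-1}y(v)y(u)e^{-G(v)-\Delta F(v,u)}$ is symmetric in $u$ and $v$. Whenever $Z$ is finite, $\mu$ is therefore the stationary distribution of the chain of shapes. Two adjacent layers deep in the crystal have the Boltzmann weight of a free-standing bilayer, multiplied by the probability that growth continues for ever from each of its faces.

It is convenient to express this symmetry through the kernel
\begin{equation}
M(v,u)=e^{-\Delta F(v,u)+[G(u)-G(v)]/2}
=e^{-W\sigma_0+f(|u|+|v|)/2}K(t,t')K(b,b'),\label{M}
\end{equation}
where $v=(t,b)$ and $u=(t',b')$. The second form holds for touching layers, for which the symmetric difference has size $|u\triangle v|=2\sum_j(|t_j-t_j'|+|b_j-b_j'|)$. With $\psi=ye^{-G/2}$, Eq.~(\ref{xy}) becomes
\begin{equation}
M\psi=(1+x)\psi.\label{psi}
\end{equation}

To bound $Z$ from below we need a trial crystal that is only slightly thicker than $\lmin$ and yet can grow. Its fold surfaces must be confined while losing almost none of their entropy. Let $r=\lceil1/(4f)\rceil+25$, and let $\bar h$ be the mean of $h_1,\dots,h_n$. We claim that there is a finite set $B$ of profiles such that
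\begin{equation}
|h_j|\le2r+m+\tfrac12\ \text{ and }\ |\bar h|\le m+\tfrac12\ \text{ on }B,
\qquad \Lambda(B)\ge\Lambda e^{-Cnfm}.\label{B}
\end{equation}
The argument adapts two standard tools, localization by a partition of unity \cite{IMS} and Fourier positivity for height models \cite{FS}.

The localization estimate is as follows. Let $D$ be a finite set of profiles, $A$ a real $d\times n$ matrix, and $w>0$. Then, for some $s\in\mathbb R^d$,
\begin{equation}
\Lambda\big(\{h\in D:\ |Ah-s|_\infty\le w\}\big)\ge\Lambda(D)\exp\Big(-Cw^{-2}\sum_{ij}A_{ij}^2\Big).\label{loc}
\end{equation}
To prove it, let $\chi(z)=w^{-1/2}\cos(\pi z/2w)$ for $|z|\le w$, and $\chi=0$ elsewhere. Its autocorrelation is $\int\chi(z-s)\chi(z'-s)\,ds=\mathbb E\cos\tau(z-z')$, where $\tau$ is a symmetric random variable with variance $\int\chi'^2=\pi^2/4w^2$. Let $\eta$ be the normalized leading eigenvector of $K$ on $D$, and put $\eta_s(h)=\eta(h)\prod_i\chi((Ah-s)_i)$. Then $\int\|\eta_s\|^2ds=1$, and by Parseval's identity
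\begin{equation}
\int(\eta_s,K\eta_s)\,ds=\mathbb E\int|\hat g(q)|^2\,\frac{P(q+\kappa)+P(q-\kappa)}{2}\,\frac{d^nq}{(2\pi)^n}.\label{pars}
\end{equation}
Here $g=\eta e^{-\epsilon J/4}$, $P(q)=\prod_j\sinh\epsilon/(\cosh\epsilon-\cos q_j)$, and $\kappa=A^{\rm T}(\tau_1,\dots,\tau_d)$ with independent $\tau_i$.

The Hessian of $\ln P$ is bounded below by $-c$, where $c=1/(\cosh\epsilon-1)$. By the arithmetic--geometric mean inequality, the mean of $P(q+\kappa)$ and $P(q-\kappa)$ is thus at least $P(q)e^{-c|\kappa|^2/2}$. By Jensen's inequality, Eq.~(\ref{pars}) is then at least $\Lambda(D)e^{-c\,\mathbb E|\kappa|^2/2}$. Some $\eta_s$ must have a Rayleigh quotient this large, which gives Eq.~(\ref{loc}).

We first apply Eq.~(\ref{loc}) with $A$ the identity, $w=\sqrt r$, and $D$ so large that $\Lambda(D)\ge\Lambda e^{-n/r}$. After rounding $s$ to integers, we obtain a tube $B_1=\{h:|h_j-s_j|\le\sqrt r+\frac12\}$ with $\Lambda(B_1)\ge\Lambda e^{-Cn/r}$.

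The centre $s$ of this tube need not be flat, so we next straighten it. Let $\omega(k)$ be the autocorrelation of $\chi$ for $w=r/2$. This function is positive definite, lies between 0 and 1, and vanishes for $|k|\ge r$. For $|k|\le\sqrt r+\frac12$ it satisfies $\omega(k)\ge1-\pi^2k^2/2r^2\ge e^{-12/r}$. Define
\begin{equation}
K_s(h,h')=K(h,h')\prod_j\sqrt{\omega(h_j-s_j)\,\omega(h_j'-s_j)},
\end{equation}
so that $\|K_s\|\ge e^{-12n/r}\Lambda(B_1)$.

The trace of $K_s^N$ has the form $\sum_H\mathcal F(H)\,\Omega(H-S)$. Here $H$ runs over sequences of $N$ profiles, $S=(s,\dots,s)$, and $\Omega$ is the product of the factors $\omega$. The Boltzmann factor $\mathcal F$ is a product of positive definite functions of height differences, and so is the Fourier transform of a positive measure $\nu$. The trace therefore equals $\int e^{iq\cdot S}\,\hat\Omega(q)\,\nu(dq)$ with $\hat\Omega\ge0$, and is largest at $s=0$. Letting $N\to\infty$ through even values gives $\|K_s\|\le\|K_0\|$. Hence the flat tube $B_2=\{h:|h_j|\le r\}$ satisfies $\Lambda(B_2)\ge\|K_0\|\ge\Lambda e^{-Cnf}$.

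Finally, we apply Eq.~(\ref{loc}) to $B_2$ with $Ah=\bar h$ and $w=m$. The cost in the exponent is $C/(nm^2)$, which is at most $Cnfm$ because $fW^2m^3\ge1$. The centre of the resulting window lies within $r+m$ of zero. Shifting all the heights by the nearest integer leaves $K$ unchanged and gives Eq.~(\ref{B}).

We can now build the trial crystal. Let $\eta\ge0$ be the normalized leading eigenvector of $K$ on $B$. Since $fm\le C$, we have $\Lambda(B)\ge e^{-Cn}$. The eigenvalue equation and $\eta\le1$ then give
\begin{equation}
\eta(h)\le\Lambda(B)^{-1}\coth^n(\epsilon/2)\,e^{-\epsilon J(h)/4}\le e^{Cn-\epsilon J(h)/4}.\label{eta}
\end{equation}
Let $a$ be the smallest integer with $2a\ge\lmin+C'm$, where $C'$ is a large constant, and put $\varphi(t,b)=\eta(t-a)\,\eta(b-a)$.

Because $\lmin\ge1/f\ge4r-104$, taking $C'\ge110$ makes every $t_j$ and $b_j$ positive on the support of $\varphi$. All these layers are then allowed, and they all touch one another. Their thicknesses lie between $l_-$ and $l_+$, where $l_\pm=2a\pm(2m+1)$. Equations~(\ref{M}) and (\ref{B}) give $M\varphi\ge e^{fW(l_--\lmin-Cm)}\varphi$. We can therefore fix $C'$ so that
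\begin{equation}
M\varphi\ge\lambda\varphi\quad\text{with}\quad\lambda=e^{fW},\qquad l_+\le\lmin+Cm.\label{trial}
\end{equation}

The function $\tilde y=\alpha\varphi e^{G/2}$ has $\tilde x\ge\lambda\tilde y$. For small $\alpha>0$ it satisfies the hypothesis of the comparison principle, so $y>0$ on the support of $\varphi$. By Eq.~(\ref{xy}) and irreducibility, $y>0$ everywhere, as we claimed. Nothing so far has required $f<\epsilon/2$.

The same trial function bounds $Z$. We use the usual ground-state inequality
\[
2\varphi(u)\varphi(v)\le\varphi(v)^2\,\frac{\psi(u)}{\psi(v)}+\varphi(u)^2\,\frac{\psi(v)}{\psi(u)}.
\]
Together with Eqs.~(\ref{psi}) and (\ref{trial}) it gives $\lambda\le(\varphi,M\varphi)\le\sum_v\varphi^2(1+x)$. Since $xy=x^2/(1+x)$ is convex and increasing in $x$,
\begin{equation}
\sum_v\varphi(v)^2x(v)y(v)\ge(\lambda-1)^2/\lambda\ge f^2.
\end{equation}
By Eqs.~(\ref{G}) and (\ref{eta}), $\varphi(v)^2\le e^{CW+W\sigma_0+(\epsilon-f)Wl_+-G(v)}$. Each shape occurs at most $2m+2$ times in the support of $\varphi$. Also, $1/f\le W^2m^3\le e^{5Wm}$, so powers of $f$ and $m$ can be absorbed into a factor $e^{CWm}$. We conclude that
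\begin{equation}
Z\ge\exp[-W\sigma_0-(\epsilon-f)Wl_+-CWm].\label{Z}
\end{equation}

We next bound the weight of thick layers when $f<\epsilon/2$. In this range
\begin{equation}
f|u|-\epsilon|u\setminus v|\le f|v|-f|u\triangle v|\le f|v|-2f|t_1-t_1'|-2f|b_1-b_1'|.
\end{equation}
We sum over $t_1'$, $b_1'$ and the $2(n-1)$ steps between successive folds of $u$, and obtain
\begin{equation}
x(v)\le R(v)\le e^{-W\sigma_0+f|v|}\coth^W(\epsilon/4)\coth^2f\le e^{-W\sigma_0+f|v|+CWm}.
\end{equation}
As $y\le1$, it follows that
\begin{equation}
x(v)y(v)e^{-G(v)}\le\exp\big[-2W\sigma_0-(\epsilon-2f)Wl(v)-\tfrac{\epsilon}{2}J(v)+CWm\big].\label{weight}
\end{equation}

A shape is determined by its $2(n-1)$ steps and its thickness. For given steps the possible thicknesses are spaced by one. The sum of Eq.~(\ref{weight}) over all shapes with $l\ge L$ is therefore at most $\exp[-2W\sigma_0-(\epsilon-2f)WL+CWm]$. Thus $Z$ is finite, and the convergence statements in (i) follow from the ergodic theorem for countable Markov chains \cite{Norris}. Dividing by Eq.~(\ref{Z}) gives
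\begin{equation}
\mu\{l\ge L\}\le\exp\big[W(fl_+-\sigma_0)-(\epsilon-2f)W(L-l_+)+CWm\big].
\end{equation}
Since $\sigma\le\sigma_0$, we have $fl_+-\sigma_0\le f(l_+-\lmin)\le Cm$. This proves the tail bound in Eq.~(\ref{main}), and integrating it over $s$ gives the upper bound on $\langle l\rangle$.

The lower bound is a form of the second law, as in the theory of copolymerization \cite{copol}. Let $\Phi=\sqrt\mu=\psi\sqrt{(1+x)/Z}$, regarded as a translation-invariant function of layers. Restricting $\Phi$ to $1\le t_1\le N$ and dividing by $\sqrt N$ gives a unit vector. On this vector the quadratic form of $K\otimes K$ is at most $\Lambda^2$. We let $N\to\infty$, keep only touching pairs, and use Eq.~(\ref{M}) to find
\begin{equation}
\Lambda^2\ge\Big\langle e^{W\sigma_0-f(|u|+|v|)/2}\sqrt{[1+x(u)][1+x(v)]}\Big\rangle.
\end{equation}
The average is over consecutive permanent layers, whose law is $\psi(v)M(v,u)\psi(u)/Z$. Jensen's inequality now gives $f(\langle l\rangle-\lmin)\ge\langle\ln(1+x)\rangle/W>0$, which completes (ii).

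It remains in (i) to bound the time per layer. A visit to a stack ending in $v$ lasts $Q/[\gamma(1+R)]$ on average, and is followed by a permanent addition with probability $x/(1+R)$. The expected total time spent with exactly $N$ locked layers above the seed is therefore the expectation of $Q/(\gamma x)$ for the $N$th permanent layer. The distribution of that layer is at most $\mu/\mu(\text{seed})$, so by dominated convergence this time tends to
\begin{equation}
\frac{1}{\gamma Z}{\sum_v}'\,Q(v)y(v)e^{-G(v)}.
\end{equation}
The sum is finite, because $Qe^{-G}$ is at most $e^{-(\epsilon-2f)|v|}$ times a polynomial, and the number of shapes with given $|v|$ is also polynomial.

We can understand why the conjectured thickness is too small by comparing a single layer with the bulk. Take a flat surface $v$ of thickness $l>2\rho$, where $\rho$ is an integer. In $R(v)$ we keep only the layers whose folds are all recessed from the edges by between 0 and $\rho$ units. These have no overhang, so
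\begin{equation}
R(v)\ge e^{-W\sigma_0+fW(l-2\rho)}({\rm Tr}\,U^n)^2,\qquad
U_{ij}=e^{-\epsilon|i-j|/2},\quad0\le i,j\le\rho.
\end{equation}
The matrix $U$ is positive definite, so ${\rm Tr}\,U^n\ge\|U\|^n$. Moreover, $\|U\|\to\coth(\epsilon/4)$ as $\rho\to\infty$. Fixing a large $\rho$, we obtain
\begin{equation}
l_1\le2\rho+1+\frac{\sigma_0-\ln\coth(\epsilon/4)+\delta/2}{f},\qquad\text{whereas}\qquad
\lmin\ge\frac{\sigma_0-\ln\coth(\epsilon/2)}{f}.\label{l1}
\end{equation}
The first numerator is at least $1-\ln2$, so the condition $l>2\rho$ is met. Equation~(\ref{gap}) follows because $\coth(\epsilon/4)/\coth(\epsilon/2)=1+{\rm sech}(\epsilon/2)$.

Physically, the folds of a single layer gain entropy by retreating from the edge, but a crystal of constant thickness cannot do this in every layer. For the parameters of Ref.~\cite{DF1}, $\epsilon=1/4.06$ and $\sigma_0=17\epsilon$ at $T_m$, and Eq.~(\ref{l1}) gives $l_1<0.7\,\lmin$ close to melting. A bulk crystal of the conjectured thickness would be unstable, whatever the kinetics.

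The mechanism does not confine the thickness at all supercoolings. Let $f\ge\epsilon/2$, and let $v$ be flat and so thick that $e^{W(fl-\sigma_0)}\ge2$. The function equal to $\frac12$ at $v$ and to zero elsewhere satisfies the hypothesis of the comparison principle. Hence $y(v)\ge\frac12$ and $x(v)\ge\frac12e^{W(fl-\sigma_0)}$, so that
\begin{equation}
x(v)y(v)e^{-G(v)}\ge\tfrac14e^{-2W\sigma_0+(2f-\epsilon)Wl}.
\end{equation}
The invariant measure then has infinite mass, and so the chain is not positive recurrent. The probability of any finite set of shapes therefore tends to zero \cite{Norris}. Only finitely many shapes lie below a given thickness, and this proves (iv).

In summary, locking in the fluctuations of the outer layer restores growth at small supercoolings and selects a unique thickness. The fixed point of Ref.~\cite{DF1} is replaced by the attracting distribution in Eq.~(\ref{mu}), in which both constraints on the thickness can be seen. Thin layers are removed because they rarely survive. Thick layers are suppressed because each additional pair of units in a free-standing bilayer costs $\epsilon$ and gains only $2f$. For a wide face the result is $\langle l\rangle=\sigma/f+O(1)$, as in the empirical law.

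Our proofs rely on the equilibration of the outer layer, and do not cover the unit-by-unit kinetics of Ref.~\cite{DF1} at finite speed. Statement (iv) indicates that this finite speed is what limits the thickness at larger supercoolings. We have not optimized the constants or estimated the growth rate. We expect the rate to fall rapidly with $W$, which should be read as the length of face covered by a single nucleus. It would be interesting to learn from simulations with a mobile outer layer how much of Eq.~(\ref{main}) survives when nucleation and spreading occur at comparable rates.

This description differs from surface nucleation theory even though nucleation is the slow step. The nucleation rate $\gamma$ drops out of the thickness distribution, and no comparison of growth rates is needed. It is closer to the entropic barrier model, in which unfavourable configurations of the edge must melt back before growth can proceed. Here the effect of that selection on the thickness is obtained directly from detailed balance.

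\end{document}
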